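\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
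\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}

\title{The periodic table of topological insulators for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The periodic table of topological insulators arises from pairing the $K$-theory class of a tight-binding Hamiltonian with the spectral triple of the position operators. We prove that the same $K$-theory classifies Schr\"odinger operators when only their potentials may be deformed. In every dimension $d\ge2$, in all ten symmetry classes and for any compact disorder space, the space of gapped Schr\"odinger operators with a fixed number of components is weakly homotopy equivalent to the space of all flattened Hamiltonians over the stabilised observable algebra. The only exceptions are real scalar operators, and the statement always fails for $d=1$. For $d\ge 2$ every value in the table is the index of a periodic Schr\"odinger operator, even in the real scalar case.
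\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper asks whether the $K$-theoretic classification of topological insulators is also the classification of the differential operators that describe electrons in a solid.

Bourne, Carey and Rennie \cite{BCR} attach to a gapped tight-binding Hamiltonian a class in the real or complex $K$-theory of the observable algebra. Their main result is that the Kasparov product of this class with the spectral triple of the position operators gives Kitaev's periodic table \cite{Kitaev}. Hamiltonians with different classes cannot be joined by a gapped path. The known converse statements allow the path to run through arbitrary local operators, and usually allow extra orbitals as well.

A physical Hamiltonian is far more constrained. It is a Schr\"odinger, Pauli or Bogoliubov--de Gennes operator
\[
 H=-\sigma\sum_{j=1}^d(\partial_j+A_j(x))^2+U(x)\qquad\text{on }L^2(\R^d,\C^N),
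\]
where $\sigma$ is a constant matrix, equal to $1$ for insulators without particle-hole or chiral symmetry. The kinetic term and the number $N$ are fixed, and only $A$ and $U$ can vary. We use the name Schr\"odinger operator for all of these. They form a very thin subset of the local Hamiltonians. Some $K$-theory classes might therefore be missed, and there might be additional invariants.

We determine exactly when this happens at the level of homotopy types. Call the operators \emph{real scalar} if they belong to class AI with $N=1$ or to class BDI with $N=2$. Our results hold in all ten symmetry classes.
\begin{enumerate}
\item If $d\ge2$ and the operators are not real scalar, then $H\mapsto\sgn H$ is a weak homotopy equivalence from the gapped Schr\"odinger operators to all flattened Hamiltonians over the stabilised tight-binding algebra (Theorem \ref{thm:main}). Any compact disorder space is allowed, and so is a uniform magnetic field in the complex classes. With slightly more components the result holds with $A=0$.
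\item Consequently the $K$-theory class, or in classes A, AI and AII the equivalence class of the Fermi projection, is a complete invariant for deformations of $A$ and $U$, and all of its values occur. For periodic and Anderson-type systems this gives a classification by index pairings (Corollary \ref{cor:complete}).
\item If $d\geq 2$, every value in the periodic table is the index of a periodic Schr\"odinger operator, for every admissible $N$ (Theorem \ref{thm:realise}).
\item Statement (1) is false for real scalar operators, and it is false in every class when $d=1$ (Proposition \ref{prop:sharp}).
\end{enumerate}
We assume a spectral gap throughout.

\subsection{Outline of the paper}
Section \ref{sec:review} reviews earlier work and the ideas that we borrow. The main theorem is stated and proved in Section \ref{sec:bulk}. Any Hamiltonian can be approximated, in a suitable sense, by a Schr\"odinger operator plus an integral operator, and the problem is to remove the integral operator without closing the gap. We turn on a rapidly oscillating potential which concentrates the system on a fine grid. On the grid the integral operator becomes a collection of long bonds, and we replace these by wires made of nearest-neighbour bonds.

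Section \ref{sec:appl} contains the consequences for the periodic table, examples, and the exceptional cases. Two analytic proofs are placed in the appendices.

\section{Review}\label{sec:review}

\subsection{Motivating example: the Landau Hamiltonian}
Consider a Landau Hamiltonian on $L^2(\R^2)$ with $\phi$ flux quanta per unit cell, perturbed by periodic electric and magnetic potentials. A gap carries a label $(s,\nu)\in\Z^2$, where $\nu$ is the Hall conductance and $s+\nu\phi$ is the density of states below the gap. This label is the $K$-theory class of the Fermi projection, and $\nu$ is an index pairing \cite{BES}. Two questions remain after this identification. Does every label of positive density occur for some potentials? Can two operators with the same label be joined by changing the potentials while keeping the gap open? We answer both affirmatively in Example \ref{ex:landau}.

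\subsection{Contributions in the literature}

\subsubsection*{Invariants of continuous models (Bourne--Rennie, Kellendonk, Ewert--Meyer)}
The $K$-theory class and the index pairing have been extended to differential operators in \cite{BR,Kel,EM}. These papers construct invariants and prove that they are stable. They do not address completeness within the class of differential operators.

\subsubsection*{Homotopy classification (Kennedy--Zirnbauer, Thiang, Chung--Shapiro)}
Band structures are classified up to homotopy in \cite{KZ}, and elements of observable algebras up to stable homotopy in \cite{Thiang,Kel}. The strongest completeness theorem for the index pairing known to us is due to Chung and Shapiro \cite{CS}. They identify the periodic table with the path components of a space of lattice Hamiltonians with a fixed number of orbitals. Their paths are subject only to an asymptotic locality condition, which also removes the weak invariants. Our paths consist of covariant differential operators with a fixed kinetic term, and we obtain all homotopy groups.

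\subsubsection*{Tight-binding limits (Nakamura--Bellissard, Drouot, Shapiro--Weinstein)}
A full cluster of bands produced by deep potential wells is topologically trivial \cite{NB,KM}. Non-trivial phases have been constructed for particular continuous models, such as honeycomb operators \cite{Drouot}, and the index is known to survive a tight-binding reduction in strong magnetic fields \cite{SW}. On the other hand, a distinction between tight-binding phases can disappear in the continuum \cite{SW2}. We know of no earlier general realisation or completeness theorem for Schr\"odinger operators.

\subsubsection*{Sources of the method}
The realisation of weighted graphs as limits of differential operators goes back at least to Colin de Verdi\`ere \cite{CdV}; see also \cite{EP}. Camar-Eddine and Seppecher \cite{CES} showed that highly conducting fibres in dimension three produce arbitrary non-local Dirichlet forms. This does not happen for equicoercive media in the plane \cite{BCD}, where we need a crossing device. Our subdivision of long bonds is a self-adjoint form of Higman's linearisation \cite{Higman}. The subdivision and crossing moves are one-particle analogues of the gadgets of Oliveira and Terhal \cite{OT}. Harmonic coordinates and the ground state transformation are classical. Our task is to perform all these constructions in families, without ever closing the gap.

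\section{Bulk theory}\label{sec:bulk}

\subsection{Symmetry types and Schr\"odinger operators}
Fix one of the ten symmetry types. It is implemented on $V=\C^N$ by some of the anti-unitaries $R_T,R_C$ and the unitary $R_S$, as in \cite{BCR}. An operator on $V$-valued functions is \emph{compatible} if it commutes with $R_T$ and anti-commutes with $R_C$ and $R_S$, as far as these are present. Fix a compatible self-adjoint unitary matrix $\sigma$. In the Wigner--Dyson classes A, AI and AII we take $\sigma=1$.

Let $\fe$ be the real algebra of matrices that commute with the symmetry operators. The compatible matrices are the elements of $\sigma\fe$. The formula $x^\sharp=\sigma x^*\sigma$ defines an anti-automorphism of $\fe$, and we write
\[
 \fe=\fg\oplus\fp,\qquad \fg=\{x:x^\sharp=-x\},\qquad \fp=\{x:x^\sharp=x\}.
\]
The self-adjoint compatible matrices are the elements of $\sigma\fp$. Table \ref{tab} lists $\fe$. When it has two summands, $\sharp$ exchanges them. The real scalar cases are $\fe=\R$ and $\fe=\R\oplus\R$.

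\begin{table}[ht]
\centering
\begin{tabular}{l|cc|c|l|cc}
 Class & $R_C^2$ & $R_T^2$ & $n$ & $\fe$ & (a) & (b)\\ \hline
 AI & & $+1$ & 0 & $M_N(\R)$ & 2 & 2\\
 BDI & $+1$ & $+1$ & 1 & $M_{N/2}(\R)^{\oplus2}$ & 4 & 4\\
 D & $+1$ & & 2 & $M_N(\R)$ & 2 & 4\\
 DIII & $+1$ & $-1$ & 3 & $M_{N/2}(\C)$ & 4 & 8\\
 AII & & $-1$ & 4 & $M_{N/2}(\HH)$ & 2 & 4\\
 CII & $-1$ & $-1$ & 5 & $M_{N/4}(\HH)^{\oplus2}$ & 4 & 4\\
 C & $-1$ & & 6 & $M_{N/2}(\HH)$ & 2 & 2\\
 CI & $-1$ & $+1$ & 7 & $M_{N/2}(\C)$ & 2 & 4\\ \hline\hline
 A & & & 0 & $M_N(\C)$ & 1 & 2\\
 AIII & \multicolumn{2}{c|}{$R_S^2=1$} & 1 & $M_{N/2}(\C)^{\oplus2}$ & 2 & 4
\end{tabular}
\medskip
\caption{Symmetry types, their degree $n$ in $K$-theory, and the least $N$ allowed by parts (a) and (b) of Assumption \ref{ass}.}\label{tab}
\end{table}

Let $\Omega$ be a compact Hausdorff space with an action of $\Z^d$. A function $f_\omega(x)$ is \emph{covariant} if $\omega\mapsto f_\omega$ is continuous into $C^\infty(\R^d)$ and $f_{l\omega}(x+l)=f_\omega(x)$ for $l\in\Z^d$. Covariant functions of two variables are defined using simultaneous translations. They all carry the topology of uniform convergence of every derivative. A one-point space $\Omega$ gives periodic coefficients, and the Stone--\v Cech compactification of $\Z^d$ gives all smooth coefficients with bounded derivatives.

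In classes A and AIII we allow a uniform magnetic field, given by a real antisymmetric matrix $B$. In the other classes $B=0$. Put $\nabla^0_j=\partial_j+i\sum_lB_{jl}x_l$, and let $\Phi(x,x')\in U(1)$ be the parallel transport of $\nabla^0$ along the segment from $x'$ to $x$. For operators, covariance refers to magnetic translations. Finally let $\fa$ be either $\fg$ or $0$.

\begin{defn}
A \emph{Schr\"odinger operator} is a family
\begin{equation}\label{eq:H}
 H=-\sigma\sum_{j=1}^d\nabla_j^2+U,\qquad \nabla_j=\nabla_j^0+A_j,
\end{equation}
with covariant $A_j$ taking values in $\fa$ and covariant $U$ taking values in $\sigma\fp$. It is \emph{gapped} if the operators $H_\omega$ have uniformly bounded inverses on $L^2(\R^d,V)$. The space of gapped Schr\"odinger operators is denoted by $\calS$.
\end{defn}

For $\fa=\fg$, formula \eqref{eq:H} describes all covariant, compatible and formally self-adjoint differential operators with principal part $-\sigma\Delta$.

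\begin{assumption}\label{ass}
We have $d\ge2$, and one of the following holds.
\begin{enumerate}
\item[(a)] $\fa=\fg$, and the operators are not real scalar.
\item[(b)] $\fa=0$, $B=0$ and $[\fp,\fp]\neq0$.
\end{enumerate}
\end{assumption}

Conditions (a) and (b) enter only through the next lemma.

\begin{lemma}\label{lem:cone}
Under Assumption \ref{ass} there are $t_1,\dots,t_r\in\fe$, each a finite product of elements of $\exp\fa\cup\exp\fp$, and continuous functions $c_i:\fe\to[0,\infty)$ with
\[
 c_i(0)=0,\qquad x=\sum_ic_i(x)t_i\quad\text{for all }x\in\fe .
\]
In the real scalar cases with $\fa=\fg$, the same holds if $-1$ is allowed as a factor.
\end{lemma}
\begin{proof}
The products form the connected Lie subgroup $G\subset\fe^\times$ whose Lie algebra is generated by $\fa+\fp$. In case (a) this Lie algebra is $\fe$. In case (b) it is $\fp+[\fp,\fp]$, a non-abelian $\sharp$-invariant ideal of $\fe$. By Table \ref{tab}, $[\fe,\fe]$ is then simple or a sum of two simple ideals exchanged by $\sharp$. So the Lie algebra contains $[\fe,\fe]$, which generates $\fe$ as an algebra.

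In both cases $G$ contains a finite subgroup with no non-zero fixed vector. In each summand of $\fe$ one may take $\{\pm1\}$ over $\HH$, scalar roots of unity over $\C$, and the diagonal sign matrices of determinant one over $\R$. The elements of this subgroup sum to zero, so the convex cone generated by $G$ contains $-1$. The cone is therefore a subalgebra. It contains the Lie algebra of $G$ and hence equals $\fe$. The same conclusion holds in the real scalar cases once $-1$ is adjoined.

Write each vector of a basis of $\fe$, and its negative, as a non-negative combination of elements of the group. The functions $c_i$ are then combinations of the positive and negative parts of the coordinates.
\end{proof}

\subsection{The symmetry class and the main theorem}
By a \emph{kernel} we mean a covariant matrix function $k(x,x')$ that vanishes for large $|x-x'|$. We use the same letter for the operator
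\[
 (k\psi)(x)=\int k(x,x')\Phi(x,x')\psi(x')\,dx'.
\]
Let $\calA$ be the $C^*$-algebra obtained by completing the kernels in the norm $\sup_\omega\|k_\omega\|$. Decomposition into unit cells gives
\[
 \calA\cong\calB\otimes\mathcal K\bigl(L^2([0,1)^d,V)\bigr),\qquad \calB=C(\Omega)\rtimes_B\Z^d .
\]
Here $\calB$ is the tight-binding algebra of \cite{BCR}. In the real classes we write $\calB_\R=C(\Omega,\R)\rtimes\Z^d$.

Let $\calF$ be the space of invertible, compatible, self-adjoint elements of $\sigma+\calA$, and let $\calJ\subset\calF$ consist of the unitary ones. Functional calculus shows that $\calJ$ is a deformation retract of $\calF$. Every gapped compatible tight-binding Hamiltonian $h$ over $\calB$ whose internal space is a multiple of $V$ gives a point $\sgn h\oplus\sigma\oplus\sigma\oplus\cdots$ of $\calJ$.

The homotopy theory of $\calJ$ is known \cite{vD,Roe,Kel}. In the seven classes that contain $C$ or $S$, the set $\pi_0(\calJ)$ is van Daele's group. It equals $KO_n(\calB_\R)$, or $K_1(\calB)$ in class AIII. In classes A, AI and AII the points of $\calJ$ are $1-2P$ with $P\in\calA$ a projection. There $\pi_0(\calJ)$ is the semigroup of finitely generated projective modules over $\calB$, $\calB_\R$ and $\calB_\R\otimes\HH$ respectively, with Grothendieck group $K_0(\calB)$ or $KO_n(\calB_\R)$.

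Put $Q=(1-\sum_j(\nabla^0_j)^2)^{1/2}$ and $F(H)=Q^{-1}HQ^{-1}$. The following lemma is proved in Appendix \ref{app:sgn}.

\begin{lemma}\label{lem:sgn}
For a Schr\"odinger operator $H$ and a compatible self-adjoint kernel $k$, the element $F(H+k)$ lies in $\sigma+\calA$. It is invertible if and only if $H+k$ is gapped. The elements $Q^{-1}kQ^{-1}$ are dense in the compatible self-adjoint part of $\calA$. The map $\sgn:\calS\to\calJ$ is well defined and continuous, and it is homotopic to $F$ as a map into $\calF$.
\end{lemma}

We write $[H]$ for the $K$-theory class of $\sgn H$. If $\lambda_\omega$ is the bulk spectral triple of \cite{BCR}, then the entry of $H$ in the periodic table is
\[
 \Ind_\omega(H)=[H]\hat\otimes[\lambda_\omega]\ \in\ KO_{n-d}(\R)\ \text{ or }\ K_{n-d}(\C).
\]
This is defined on all of $\calF$. It is invariant and locally constant in $\omega$, since the $\lambda_\omega$ are the fibres of a Kasparov module over $C(\Omega)$ \cite{BCR,BKR}.

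\begin{thm}\label{thm:main}
Under Assumption \ref{ass}, the map $\sgn:\calS\to\calJ$ is a weak homotopy equivalence.
\end{thm}

From now on $Z$ is a closed ball of dimension at least zero and $Z_0$ is its boundary. Families and homotopies are continuous and have uniformly bounded range. The theorem follows from a statement about removing kernels.

\begin{prop}\label{prop:remove}
Suppose that Assumption \ref{ass} holds. Let $H_z$, $z\in Z$, be Schr\"odinger operators and let $k_z$ be compatible self-adjoint kernels. Suppose that $H_z+k_z$ is gapped for all $z$ and that $k_z=0$ for $z\in Z_0$. Then there is a homotopy of such families which ends with $k_z=0$ for all $z$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:sgn} it suffices to treat $F:\calS\to\calF$. Let $f:Z\to\calF$ be given with $f(z)=F(H_z)$ on $Z_0$, for a family $H_z\in\calS$. The coefficients form a vector space, so $H_z$ extends to $Z$ if we ignore the gap. The difference $f(z)-F(H_z)$ lies in $\calA$ and vanishes on $Z_0$. Using a partition of unity, approximate it uniformly by $Q^{-1}k_zQ^{-1}$ with $k_z=0$ on $Z_0$. For a close approximation, a straight line joins $f$ to $F(H_z+k_z)$ in $\calF$ relative to $Z_0$.

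Proposition \ref{prop:remove} now deforms $f$ to a map that lifts to $\calS$, while the lift over $Z_0$ moves within $\calS$. As this holds for balls of every dimension, $F$ is a weak equivalence.
\end{proof}

The rest of this section proves Proposition \ref{prop:remove}.

\subsection{Laminated media}
We first enlarge the class of operators so that it also contains operators on grids. Let $m$ be a $\Z$-periodic measure on $\R$ with $m[0,1)=1$, and let $0\le\theta\le1$. Define measures on $\R^d$ by
\[
 \mu=\prod_i m(dx_i),\qquad \mu_j=dx_j\prod_{i\ne j}m(dx_i),\qquad
 \mu_j^\theta=dx_j\prod_{i\neq j}\bigl(m(dx_i)+\theta\,dx_i\bigr).
\]

\begin{defn}
A \emph{medium} consists of $(m,\theta)$ and coefficients $(\kappa,A,U,k)$. Here $\kappa>0$ is a covariant scalar function, $A$ and $U$ are as in \eqref{eq:H}, and $k$ is a compatible self-adjoint kernel. Its form and its seminorm on $C_c^\infty(\R^d,V)$ are
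\begin{align*}
 q(\varphi,\psi)={}&\sum_j\int\kappa\ip{\nabla_j\varphi}{\sigma\nabla_j\psi}\,d\mu_j
 +\sum_j\int\kappa\bigl(\ip{\nabla^0_j\varphi}{\sigma\nabla_j^0\psi}+\ip{\varphi}{\sigma\psi}\bigr)\,d(\mu_j^\theta-\mu_j)\\
 &+\int\ip{\varphi}{U\psi}\,d\mu+\iint\ip{\varphi(x)}{k(x,x')\Phi(x,x')\psi(x')}\,d\mu(x)\,d\mu(x'),\\
 \|\psi\|^2={}&\sum_j\int\bigl(|\nabla_j^0\psi|^2+|\psi|^2\bigr)\,d\mu_j^\theta+\int|\psi|^2\,d\mu .
\end{align*}
Put $\|q\psi\|_*=\sup_{\|\varphi\|\le1}|q(\varphi,\psi)|$. The medium is \emph{gapped} if $\|q_\omega\psi\|_*\ge c\|\psi\|$ for some $c>0$ and all $\omega,\psi$. It is \emph{local} if $k=0$.
\end{defn}

For $(m,\theta)=(dx,0)$ and $\kappa=1$ this is the form of $H+k$. The product structure of the measures is chosen for the sake of the following observation.

\begin{lemma}\label{lem:smooth}
Suppose that $m+\theta\,dx=p\,dx$ with $p$ smooth and positive. Then $q$ is congruent to the form of $H'+k'$, for a Schr\"odinger operator $H'$ and a kernel $k'$ which depend continuously on $p$, $\theta$ and the coefficients. If $k=0$ then $k'=0$. If $(m,\theta)=(dx,0)$ and $\kappa=1$, then the congruence is the identity.
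\end{lemma}
\begin{proof}
Put $b=\int_0^1p^{1/2}$ and $y_j=b^{-1}\int_0^{x_j}p^{1/2}$. This change of variables commutes with integer translations, and
\[
 \kappa\ip{\partial_{x_j}\varphi}{\sigma\partial_{x_j}\psi}\,d\mu_j^\theta=w\ip{\partial_{y_j}\varphi}{\sigma\partial_{y_j}\psi}\,dy,
 \qquad w=b^{d-2}\kappa\prod_ip(x_i)^{1/2}.
\]
The weight $w$ does not depend on $j$. The substitution $\psi(x)=w^{-1/2}\Phi(x,y)\psi'(y)$ is covariant, commutes with the symmetries, and is an isomorphism of the magnetic Sobolev space $H^1$. It turns the principal part into $-\sigma\Delta$ and the kernel into a kernel. If $A=0$ and $B=0$, it creates only the potential $\sigma w^{-1/2}\Delta w^{1/2}$ and no first-order term.
\end{proof}

Call $m$ \emph{discrete} if it consists of finitely many atoms per period. In that case let $m_\theta$ be its convolution with a smooth probability density supported in $[-\theta^2,\theta^2]$. The analytic input to our argument is the next result, proved in Appendix \ref{app:stab}.

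\begin{prop}\label{prop:stab}
Consider a compact family of coefficients $(\kappa,A,U,k)$.
\begin{enumerate}
\item[(i)] Suppose that they are gapped for $(dx,0)$. If $1/\eps$ is a sufficiently large integer, then they are gapped for every $(m,\theta)$ such that $m$ is $\eps$-periodic and $\theta\le\eps$.
\item[(ii)] Suppose that they are gapped for $(m,0)$ with $m$ discrete. Then they are gapped for $(m_\theta,\theta)$ for all sufficiently small $\theta>0$.
\end{enumerate}
\end{prop}

\subsection{Circuits}
Let $m$ be discrete. The support of $\mu$ is the vertex set of a rectangular grid. On each edge $e$ in direction $j$, the measure $\mu_j$ is a constant $w_e>0$ times length. As a graph the grid is $\Z^d$, and the translations act by a sublattice.

A \emph{lattice operator} is a covariant self-adjoint operator of finite range on the $V$-valued $\ell^2$-functions of the vertices, with entries in $\sigma\fe$ that are continuous in $\omega$. Invertibility is always meant uniformly in $\omega$.

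\begin{defn}
A \emph{circuit} consists of covariant parameters $c_e\geq0$ and $a_e\in\fa$ on the edges $e=(x,x')$, potentials $U_x\in\sigma\fp$ on the vertices, and a lattice operator $K$. With $g_e=\Phi(x,x')\exp a_e$, it defines the lattice operator $M$ given by
\begin{equation}\label{eq:circuit}
 \ip{\varphi}{M\psi}=\sum_{e=(x,x')}c_e\ip{\varphi_x-g_e\varphi_{x'}}{\sigma(\psi_x-g_e\psi_{x'})}+\sum_x\ip{\varphi_x}{U_x\psi_x}+\ip{\varphi}{K\psi}.
\end{equation}
The circuit is \emph{gapped} if $M$ is invertible, and \emph{local} if $K=0$. We call $c_e$ the conductance.
\end{defn}

Thus a local circuit has arbitrary diagonal entries, but its nearest-neighbour entries must have the form $-c_e\sigma g_e$. A homotopy of families of media or circuits over $Z$ is called \emph{admissible} if all of its members are gapped and those over $Z_0$ are local.

\begin{lemma}\label{lem:lift}
There is $\eta_0>0$ with the following property. Consider a family of media with fixed $(m,0)$, where $m$ is discrete and $\int_e\|A\|\le\eta_0$ for every edge. These media determine circuits with positive conductances, and each medium is gapped if and only if its circuit is. If the media over $Z_0$ are local, then an admissible homotopy from these circuits to local circuits, with positive conductances, gives an admissible homotopy from the media to local media with the same $(m,0)$.
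\end{lemma}
\begin{proof}
The completion of $C_c^\infty$ is the space $H^1$ of the metric graph. On an edge $e=(x,x')$ in direction $j$, let $G$ satisfy $G(x)=1$ and $G\nabla_j\psi=\partial_j(G\psi)$. Then $G^*\sigma G=\sigma$, so the edge contributes
\[
 w_e\int_e\kappa\ip{\partial_j(G\varphi)}{\sigma\partial_j(G\psi)}.
\]
On functions that vanish at the vertices the form is invertible, as one sees by taking $\varphi=G^{-1}\sigma G\psi$. The functions for which $\kappa\,\partial_j(G\psi)$ is constant on each edge form a $q$-orthogonal complement. On them $q$ is given by \eqref{eq:circuit}, with
\[
 c_e=\frac{w_e}{\int_e\kappa^{-1}},\quad g_e=G(x'),\quad U_x=\mu\{x\}U(x),\quad K(x,x')=\mu\{x\}\mu\{x'\}(k\Phi)(x,x').
\]
This proves the equivalence of the two gap conditions, whatever the size of $A$. For small $\eta_0$ we have $g_e=\Phi\exp a_e$ with a unique small $a_e$.

Choose periodic systems of smooth bump functions $\rho_e,\rho_x\geq0$. We require that $\int_e\rho_e=1$ and that $\rho_e$ vanishes on all other edges. Likewise $\rho_x(x)=1$ and $\rho_x$ vanishes at all other vertices. Each circuit of the homotopy comes from the \emph{standard} medium with
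\[
 \kappa^{-1}=\eta+\sum_e\bigl(w_e/c_e-\eta|e|\bigr)\rho_e,\qquad A_j=\sum_{e\text{ in direction }j}a_e\rho_e,
\]
in which $U$ and $k$ are the appropriate combinations of the $\rho_x$ and $\rho_x\otimes\rho_{x'}$. Here $\eta>0$ is so small that all the brackets are positive throughout the homotopy.

It remains to join the given medium to the standard one without changing its circuit. For $\kappa^{-1}$, $U$ and $k$ use straight lines. For the connection use $(1-s)A_j+\sum_ea_e(s)\rho_e$. If $\eta_0$ is small, then the holonomy of $(1-s)A_j+a\rho_e$ along $e$ is $C^1$-close to $\exp a$ as a function of small $a\in\fa$. The inverse function theorem gives a unique small $a_e(s)$ that keeps the holonomy fixed. It is continuous in all parameters, with $a_e(0)=0$ and $a_e(1)=a_e$.
\end{proof}

We next describe a refinement of circuits. For odd $L$, replace every vertex by a cubical \emph{block} of $L^d$ vertices. The lattice lines through the centres of the blocks are the \emph{axes}. Given a circuit $M$ and $\Lambda>0$, define the circuit $\beta_{L,\Lambda}M$ as follows.
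\begin{itemize}
\item An edge inside a block has $c_e=\Lambda$ and $a_e=0$.
\item Between two adjacent blocks, the edge on the axis carries the parameters of the original edge. The other edges have $c_e=0$ and $a_e=0$.
\item The potentials and $K$ act on the centres.
\end{itemize}
For the phases $\Phi$ and the magnetic translations, all vertices of a block are regarded as sitting at the original vertex.

\begin{lemma}\label{lem:stiff}
Let $S=0\oplus S_1$ and $M'$ be bounded self-adjoint operators on $W_0\oplus W_1$. Suppose that $\|M'\|\le C$ and that the compression of $M'$ to $W_0$ has an inverse of norm at most $C$. If $\|S_1^{-1}\|<(C+C^3)^{-1}$, then $S+M'$ is invertible, with a bound that depends only on these norms.
\end{lemma}
\begin{proof}
The Schur complement on $W_1$ differs from $S_1$ by an operator of norm at most $C+C^3$.
\end{proof}

We apply this in the coordinates given by the values at the centres, which span $W_0$, and the differences along a spanning tree of each block, which span $W_1$. Then $W_0$ consists of the functions that are constant on blocks. Let $S$ be a sum of edge terms inside the blocks, with $a_e=0$ and with $c_e\ge\Lambda$ on a connected spanning subgraph of each block. Then $S_1$ is $\sigma$ times an operator bounded below by a constant times $\Lambda$. For large $\Lambda$ it therefore suffices to control the compression of the remaining terms.

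\subsection{Removing the long bonds}
We first ignore the restriction on the nearest-neighbour entries of a circuit.

\begin{lemma}\label{lem:route}
Let $d\geq2$, and let $M_z$ be a family of gapped circuits that are local over $Z_0$. There is an odd $L$ such that, for all large $\Lambda$, the family $\beta_{L,\Lambda}M_z$ is the start of a homotopy $M_{z,t}$ of invertible lattice operators. These operators have only diagonal and nearest-neighbour entries when $z\in Z_0$ or $t=1$.
\end{lemma}
\begin{proof}
Up to translation there are finitely many pairs $\{v,v'\}$ of distinct vertices within the range of $K$. For each pair choose a lattice path in the refined grid, called its \emph{wire}, from an axis in the block of $v$ to an axis in the block of $v'$. We require the system of wires to be periodic, with distinct and non-adjacent end points.

Call the wires and axes \emph{strands}. Apart from its end points, a wire may meet itself or another strand only at a \emph{crossing}. This is a vertex through which exactly two strands pass straight, in different directions, with nothing but these two straight pieces within distance $3$. Such a system exists for large $L$. Indeed, periodic curves in general position are disjoint if $d\ge3$ and have only transversal double points if $d=2$, and they can be approximated by lattice paths.

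\emph{Step 1.} In each block choose a spanning tree that contains the edges on the axes, and lower the other conductances inside the block to zero. By linear interpolation, move each entry $K(v,v')$ from the two centres to the end points of its wire. The compression remains $M_z$, so Lemma \ref{lem:stiff} gives invertibility for large $\Lambda$.

\emph{Step 2.} For a vertex $x$ off the axes, let $x'$ be its neighbour in the tree towards the centre. The variables off the axes now occur only through the differences $\psi_x-\psi_{x'}$. Replace these by $\psi_x-s\psi_{x'}$ and let $s$ decrease to $0$. All the resulting forms are congruent by triangular substitutions within the blocks. At the end every vertex off the axes is \emph{free}, meaning that it is coupled to no other vertex and has diagonal entry $\Lambda\sigma$.

\emph{Step 3.} We describe a move that passes a bond through a vertex. Suppose that $D=M(o,o)$ is invertible and that $M(o,x)=M(o,x')=0$. Put $\tau=M(x,x')$ and
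\[
 \alpha=\|\tau\|^{1/2},\qquad \alpha'=-\|\tau\|^{-1/2}D^{-1}\tau,
\]
with $\alpha'=0$ if $\tau=0$. These are continuous functions with values in $\fe$. Make the substitution
\[
 \psi_o\longmapsto\psi_o+s(\alpha\psi_x+\alpha'\psi_{x'}),\qquad 0\le s\le1,
\]
together with its covariant translates. Whenever we use it, $o$ is not a translate of $x$ or $x'$, and it is not coupled to a translate of $x$ or $x'$ or to another translate of itself. The substitution is unipotent, so it preserves invertibility. At $s=1$ the entry at $(x,x')$ has become $\tau+\alpha D\alpha'=0$. The only new off-diagonal entries join $x$ or $x'$ to $o$ or to a vertex coupled to $o$. The diagonal changes only at $x$ and $x'$.

Pass each long bond successively through the interior vertices of its wire that are not crossings. Each of them is free when it is used. Afterwards the only long bonds are those of length two that jump over a crossing.

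Consider a crossing $o$ with strands $y,o,y'$ and $x,o,x'$, the second being a wire. If the first is also a wire, then $o$ is free and we pass $(y,y')$ through it. In either case $o$ is now coupled only to $y$ and $y'$, and its diagonal entry is a positive multiple of $\sigma$. Pass $(x,x')$ through $o$. This leaves four diagonal bonds from $\{x,x'\}$ to $\{y,y'\}$. Pass each of them through the free corner of its unit square. Only nearest-neighbour bonds remain.

For $z\in Z_0$ every $\tau$ in Step 3 is zero, so that step does nothing there.
\end{proof}

A second refinement turns this homotopy into a homotopy of circuits.

\begin{lemma}\label{lem:simulate}
Under Assumption \ref{ass} there is an odd $L$ with the following property. Let $M_z$ be a family of gapped circuits, local over $Z_0$, which is the start of a homotopy $M_{z,t}$ with the properties stated in Lemma \ref{lem:route}. Then for all large $\Lambda$ there is an admissible homotopy from $\beta_{L,\Lambda}M_z$ to local circuits.
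\end{lemma}
\begin{proof}
Write each $t_i$ of Lemma \ref{lem:cone} as $\exp b_{i1}\cdots\exp b_{i\ell}$ with $b_{il}\in\fa\cup\fp$. For each positively oriented edge $(v,v')$ of the original grid, select $r$ edges off the axis from the block of $v$ to the block of $v'$. Call them \emph{ports}. Since $d\ge2$, for large $L$ we can choose the ports and a spanning tree of the block so that the terminal vertex $y_0$ of each port is the free end of its own unbranched path $y_0,\dots,y_\ell$ in the tree. These paths are disjoint and avoid the axes and the initial vertices of the ports. For instance, take well separated straight paths perpendicular to the faces. Lower the conductances inside the block that are not on the tree to zero.

On the path belonging to the $i$th port, replace the $l$th edge term by
\begin{equation}\label{eq:twist}
 \Lambda\ip{\varphi_{y_{l-1}}-u\varphi_{y_l}}{D(\psi_{y_{l-1}}-u\psi_{y_l})},\qquad u=\exp(sb_{il}),\quad 0\le s\le1 .
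\end{equation}
Here $D=\sigma$ if $b_{il}\in\fa$, and $D=\sigma u^{-1}$ if $b_{il}\in\fp$. In both cases $D$ is an invertible element of $\sigma\fp$. The off-diagonal entry $-\Lambda Du$ equals $-\Lambda\sigma\exp(sb_{il})$ in the first case and $-\Lambda\sigma$ in the second. So we still have a circuit, with modified potentials.

Use the twisted differences $\psi_{y_{l-1}}-u\psi_{y_l}$ as coordinates in Lemma \ref{lem:stiff}. The tree terms become the direct sum of the matrices $\Lambda D$, and the compression of the other terms is still $M_z$. At $s=1$, a function in $W_0$ takes the values $\psi_v$ and $t_i\psi_{v'}$ at the two ends of the $i$th port.

Let $K_{z,t}$ agree with $M_{z,t}$ at distances greater than one, and with $(1-t)K_z$ at distances at most one. Then $K_{z,0}=K_z$, and $K_{z,t}=0$ if $z\in Z_0$ or $t=1$. The operator
\[
 (M_{z,t}-K_{z,t})-(M_z-K_z)
\]
has only diagonal and nearest-neighbour entries, and it vanishes at $t=0$. Write its $(v,v')$ entry as $-\sigma\Phi(v,v')x$ with $x\in\fe$, and give the $i$th port the conductance $c_i(x)$. The ports then contribute $-\sigma\Phi\sum_ic_i(x)t_i=-\sigma\Phi x$ to that entry of the compression. Let $K_{z,t}$ act on the centres, and adjust the potentials at the centres so that the diagonal is also correct. The compression is now exactly $M_{z,t}$. Lemma \ref{lem:stiff} shows that all these circuits are gapped for large $\Lambda$.
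\end{proof}

\subsection{Return to the continuum}

\begin{proof}[Proof of Proposition \ref{prop:remove}]
Choose $\eps$ so small that Proposition \ref{prop:stab}(i) applies to the coefficients $(1,A_z,U_z,k_z)$ and that $\eps\sup\|A_z\|\le\eta_0$. The measure $m_0$ with an atom of mass $\eps$ at each point of $\eps\Z$ is $\eps$-periodic. By Lemma \ref{lem:lift} it gives gapped circuits $M_z$ that are local over $Z_0$.

Let $L_1$ and $L_2$ be given by Lemmas \ref{lem:route} and \ref{lem:simulate}, and put $L=L_1L_2$. For large $\Lambda_1$, and then large $\Lambda_2\ge\Lambda_1$, these lemmas give an admissible homotopy from
\[
 M_z'=\beta_{L_2,\Lambda_2}\beta_{L_1,\Lambda_1}M_z
\]
to local circuits. The circuit $M'_z$ differs from $\beta_{L,\Lambda_1}M_z$ only in the conductances inside the blocks of side $L$. These are at least $\Lambda_1$ on a connected spanning subgraph.

Now split each atom of $m_0$ into $L$ equal atoms with spacing $\delta$. The resulting measure $m$ is again $\eps$-periodic. Let $M_z^\delta$ be the circuits that it gives with the original coefficients. If $B\ne0$, identify each vertex with the centre of its block by means of $\Phi$. The true phases then differ from those used for $M'_z$ by periodic factors $\exp(iO(\delta))$. Since $i\R\subset\fa$ in this case, we can absorb these factors in $a_e$ and $K$.

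An edge inside a block has conductance $(\eps/L)^{d-1}/\delta$ and $a_e=O(\delta)$. Its term therefore differs from the one with $a_e=0$ by a bounded form whose compression is $O(\delta)$. As $\delta\to0$, the parameters $a_e$ of the $L^{d-1}$ edges between two blocks converge to that of the coarse edge, and so does the sum of their conductances. The compressions of the potentials and of $K$ converge in the same way.

We join $M_z^\delta$ to $M_z'$ by three straight lines. First move each $a_e$ to its limit as $\delta\to0$. Next move the conductances, the potentials and $K$ to their values in $M'_z$. Finally move $a_e$ to zero on the edges of conductance zero. Along this path, the terms other than the large conductances inside the blocks are bounded independently of $\delta,\Lambda_1,\Lambda_2$. Their compression is $M_z+o(1)$ as $\delta\to0$. By Lemma \ref{lem:stiff} the path is admissible if $\Lambda_1$ is large and $\delta$ is small.

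We have obtained an admissible homotopy from $M^\delta_z$ to local circuits. Adding a small multiple of the homotopy parameter to all conductances makes them positive. Lemma \ref{lem:lift} then gives an admissible homotopy of media with fixed $(m,0)$, from the original coefficients to local ones. By Proposition \ref{prop:stab}(ii) it remains admissible when $(m,0)$ is replaced by $(m_\theta,\theta)$ for some $0<\theta\le\eps$.

Precede this homotopy by the straight line from $(dx,0)$ to $(m_\theta,\theta)$, with the original coefficients. All measures on this line are $\eps$-periodic, so it is admissible by Proposition \ref{prop:stab}(i). Every medium in the combined homotopy satisfies the hypothesis of Lemma \ref{lem:smooth}, and that lemma converts it into the required homotopy.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Pairings and the periodic table}
Suppose for the moment that $B=0$ and that $\Omega$ is a point. For $I\subset\{1,\dots,d\}$, let $\lambda_I$ be the spectral triple of \cite{BCR} on $\ell^2(\Z^I)$, with the remaining shifts acting as the identity. The Pimsner--Voiculescu decomposition says that the pairings with the $\lambda_I$ give an isomorphism
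\begin{equation}\label{eq:PV}
 KO_n(C^*(\Z^d))\cong\bigoplus_IKO_{n-|I|}(\R),
\end{equation}
and similarly in the complex case. These are the strong and weak indices. The same holds for disorder of Anderson type, by which we mean $\Omega=\Omega_0^{\Z^d}$ with $\Omega_0$ compact and convex. Such a space contracts equivariantly to a point, so it has the same projective modules and $K$-theory as the periodic system.

\begin{cor}\label{cor:complete}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}
\item[(i)] In the seven classes containing $C$ or $S$, the map $H\mapsto[H]$ is a bijection from $\pi_0(\calS)$ to $KO_n(\calB_\R)$, or to $K_1(\calB)$ in class AIII.
\item[(ii)] In classes A, AI and AII, two operators are connected in $\calS$ if and only if their Fermi projections define isomorphic modules. Every finitely generated projective module occurs.
\item[(iii)] Let $B=0$ and let $\Omega$ be a point or of Anderson type. In classes A, AI and AII assume also that $d\le3$. Then two operators are connected in $\calS$ if and only if their index pairings with all the $\lambda_I$ agree.
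\end{enumerate}
\end{cor}
\begin{proof}
Parts (i) and (ii) combine Theorem \ref{thm:main} with the description of $\pi_0(\calJ)$. Part (iii) follows from \eqref{eq:PV}, because complex, Real and Quaternionic Bloch bundles in dimension at most three are determined by their $K$-theory classes \cite{Panati,DNG1,DNG2}.
\end{proof}

The realisation of the strong index needs no exception.

\begin{thm}\label{thm:realise}
Let $d\ge2$, $\fa=\fg$ and $B=0$. For every symmetry type and every choice of $(V,\sigma)$, each element of $KO_{n-d}(\R)$, respectively $K_{n-d}(\C)$, is the index of a gapped periodic Schr\"odinger operator.
\end{thm}
\begin{proof}
By \eqref{eq:PV} each value is the index of a point of $\calJ$. In the Wigner--Dyson classes we use here that free modules have index zero. Theorem \ref{thm:main} finishes the proof unless the operators are real scalar.

In that case follow the same proof with $Z$ a point. Only Lemma \ref{lem:simulate} needs a change, since some $t_i$ contain a factor $-1$. Assign this factor to the edge $(y_0,y_1)$. In \eqref{eq:twist} let the scalar $u$ run from $1$ to $0$ with $D=\sigma$, change $D$ to $-\sigma$, and let $u$ run from $0$ to $-1$. The off-diagonal entry is $-\Lambda|u|\sigma$, so these are circuits. We obtain a path with one jump, which ends at a Schr\"odinger operator.

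At the jump the vertices $y_0$ are isolated. The circuit therefore stays gapped if the signs are changed in an arbitrary set of unit cells. This defines a gapped circuit over the disorder space $\{\pm1\}^{\Z^d}$, whose two constant configurations are the circuits before and after the jump. Include it in the compact family when making the conductances positive and applying Lemma \ref{lem:lift}, Proposition \ref{prop:stab}(ii) and Lemma \ref{lem:smooth}. The index of the resulting family is continuous and invariant on $\{\pm1\}^{\Z^d}$. This space has a dense orbit, so the index is constant, and it does not change at the jump.
\end{proof}

\subsection{Insulator models}

\begin{example}[Magnetic Schr\"odinger operators]\label{ex:landau}
Take class A with $N=1$ and periodic coefficients. For $B=0$ and $d\ge2$, Theorem \ref{thm:main} says that the operators with $r$ bands below the gap form a space weakly equivalent to $\mathrm{Map}(\mathbb T^d,BU(r))$. In particular every complex vector bundle on the torus is the Fermi bundle of a scalar operator with zero flux per cell.

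For $d=2$ and flux $\phi$, the non-zero projective modules over $\calB$ are classified by the labels $(s,\nu)$ with $s+\nu\phi>0$ \cite{Rieffel}. Hence every such label occurs, and the potentials with a given label form a connected set.
\end{example}

\begin{example}[Spin-orbit coupling]
Take class AII with $N=2$. Then $U$ is a scalar potential and $A$ is an $\mathfrak{su}(2)$ connection, that is, a spin-orbit term. For $d=2,3$, two gapped periodic operators of this kind are connected through such operators exactly when they have the same number of filled bands and the same strong and weak $\Z_2$ indices.
\end{example}

\begin{example}[Potentials alone]
By Assumption \ref{ass}(b), the operators $-\Delta+U$ with a Hermitian $2\times2$ potential already have the full homotopy type in class A. The same is true in class C for Bogoliubov--de Gennes operators with a scalar potential and a complex $s$-wave pair potential. By Theorem \ref{thm:realise} there are real scalar periodic potentials on $\R^4$ with a gap of any prescribed even second Chern number.
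\end{example}

\subsection{The exceptional cases}
For $\fa=\fg$ the hypotheses of Theorem \ref{thm:main} are necessary.

\begin{prop}\label{prop:sharp}
Let $\fa=\fg$ and $B=0$, and let $\Omega$ be a point. If the operators are real scalar, or if $d=1$, then $\sgn:\calS\to\calJ$ is not a weak homotopy equivalence.
\end{prop}
\begin{proof}
\emph{Class AI with $N=1$.} Let $u_0,u_1$ be real orthonormal functions on the unit cell. Project onto $\cos(\pi s)u_0+\sin(\pi s)u_1$ in every cell. This gives a loop in $\calJ$ whose fibres at quasi-momentum zero form a M\"obius band. For a loop of operators $-\Delta+U$ with one filled band, that line bundle is trivialised by the positive periodic ground state. So the first loop is not freely homotopic to the image of a loop in $\calS$.

\emph{Class BDI with $N=2$.} Here $H$ is off-diagonal, with a real scalar block $h=-\Delta+b\cdot\partial+W$. By the Krein--Rutman theorem, $h$ has a real simple principal eigenvalue on periodic functions. It is continuous in the coefficients and does not vanish on $\calS$, so its sign is constant on components.

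Take $b=0$ and let $W$ have two deep wells per cell, so that the negative spectral projection $P$ of $h$ defines a free module of rank two. A rotation of this module joins the orthogonal element $1-2P$ to $1$. Thus $h$ and $1-\Delta$ give the same component of $\calJ$, although their principal eigenvalues have opposite signs.

\emph{Dimension one.} Pair a family $S^r\to\calF$ with $\lambda$ and complexify. The result is the index class of the family of compressions to a half-line. By \eqref{eq:PV} with coefficients in $C(S^r)$, there are families with arbitrarily large $r$ for which this class has non-zero Chern character in degree $r$.

Since $Q^2=(1-\partial)(1+\partial)$, the element $F(H)$ is conjugate to $(1-\partial)^{-1}H(1+\partial)^{-1}$ by a unitary multiplier connected to $1$. The compression of the latter operator is the Dirichlet problem for $H$ on the half-line. In a chiral class the index bundle of its off-diagonal block is $E-\C^{N/2}$, where the bundle $E$ of decaying solutions has rank at most $N$. In the other classes, the index class of $H+it$ over $S^r\times\R$ is given by evaluating the decaying solutions at the origin. This map to $\C^N$ is invertible for $t\neq0$, so the class comes from a map $S^r\to GL_N(\C)$. In both cases the Chern character of a family in $\calS$ vanishes in degree $r>2N$.
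\end{proof}

\begin{remark}
In class AI with $N=1$ the obstruction above concerns loops. We have not determined the path components of the gapped periodic operators $-\Delta+U$ in this case. Our proof also gives no useful lower bound for the gap along a deformation, and it does not treat mobility gaps.
\end{remark}

\appendix

\section{Stability of the gap}\label{app:stab}

We prove Proposition \ref{prop:stab}. Consider a sequence $(m_l,\theta_l)$ of one of the following kinds.
\begin{enumerate}
\item[(i)] $m_l$ is $\eps_l$-periodic and $\theta_l\le\eps_l\to0$. The limit measure is $m=dx$.
\item[(ii)] $m$ is discrete, $m_l=m_{\theta_l}$ and $\theta_l\to0$.
\end{enumerate}
Write $\mu^l,\mu^l_j$ for the measures of $m_l$, and $\mu,\mu_j$ for those of $m$. Put
\[
 \mathcal N_l(\psi)=\int|\psi|^2\,d\Bigl(\mu^l+\sum_j\mu_j^l\Bigr),
\]
and define $\mathcal N$ in the same way from $m$.

\begin{lemma}\label{lem:compact}
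Let $\psi_l\in C_c^\infty$ be supported in a fixed ball, with $\|\psi_l\|\le1$ in the seminorm of $(m_l,\theta_l)$. Then there is $\psi$ in the completion for $(m,0)$ such that, along a subsequence,
\[
 \psi_l\mu^l\to\psi\mu\quad\text{and}\quad\psi_l\mu_j^l\to\psi\mu_j\quad\text{weakly},\qquad \mathcal N_l(\psi_l)\to\mathcal N(\psi).
\]
\end{lemma}
\begin{proof}
On a fixed ball we may replace $\nabla^0$ by $\partial$. We use two elementary facts. The squared oscillation of $f$ on an interval $I$ is at most $|I|\int_I|f'|^2$. The variance of a function for a product probability measure is at most the sum of its averaged one-variable variances.

In case (i), divide $\R^d$ into half-open cubes of side $\eps_l$. Each has mass $\eps_l^d$ for $\mu^l$ and for every $\mu^l_j$. Let $\bar\psi_l$ be the step function formed by the $\mu^l$-means of $\psi_l$. The two facts give
\[
 \int|\psi_l-\bar\psi_l|^2\,d\mu^l\le\eps_l^2\sum_j\int|\partial_j\psi_l|^2\,d\mu_j^l\le C\eps_l^2 .
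\]
The oscillation bound in the variable $x_j$ gives the same estimate for $\mu_j^l$. It also gives $\|\bar\psi_l(\cdot+\eps_le_j)-\bar\psi_l\|_{L^2}\le C\eps_l$, where $e_j$ is the $j$th unit vector. By the Kolmogorov--Riesz theorem a subsequence of $\bar\psi_l$ converges in $L^2$ to some $\psi\in H^1$. The claims follow.

In case (ii), let $\ell$ be a grid line in direction $j$. Let $\psi_l^\ell(x_j)$ be the $m_l$-mean of $\psi_l$ over the transverse variables in the tube of width $2\theta_l^2$ around $\ell$. These functions are bounded in $H^1(\R)$, so a subsequence converges uniformly. For $i\ne j$, the measure against which $|\partial_i\psi_l|^2$ is integrated in the seminorm dominates $\theta_l\,dx_i\,dx_j\prod_{i'\ne i,j}m_l(dx_{i'})$. Hence
\[
 \int_{\text{tube}}|\psi_l-\psi_l^\ell|^2\,d\mu_j^l\le C\theta_l^2/\theta_l\longrightarrow0 .
\]
Similarly, the $\mu^l$-variance of $\psi_l$ on the small cube around a vertex is $O(\theta_l^2)$. For each line $\ell$ through the vertex, the mean on this cube is an average of $\psi^\ell_l$ over a shrinking interval. So the limits on the different lines agree at the vertices. They define an $H^1$ function $\psi$ on the graph, and the claims follow.
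\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Suppose that the assertion fails. Then there are a sequence as above, forms $q_l$ with coefficients from the family evaluated at points of $\Omega$, and functions with $\|\psi_l\|=1$ and $\|q_l\psi_l\|_*\to0$. Below, $c$ and $C$ denote positive constants independent of $l$ and of the large number $R$.

Choose smooth real functions $\chi_a$ supported in balls of radius $R$, with bounded overlap, $\sum_a\chi_a^2=1$ and $|\partial\chi_a|\le C/R$. Then $\sum_a\|\chi_a\psi\|^2\ge\|\psi\|^2$ and $\|\sum_a\chi_a\varphi_a\|^2\le C\sum_a\|\varphi_a\|^2$. Each commutator with $\chi_a$ contributes a factor $C/R$, so
\[
 \Bigl|\sum_aq_l(\varphi_a,\chi_a\psi)-q_l\Bigl(\sum_a\chi_a\varphi_a,\psi\Bigr)\Bigr|\le\frac CR\Bigl(\sum_a\|\varphi_a\|^2\Bigr)^{1/2}\|\psi\| .
\]
It follows that $\sum_a\|q_l\chi_a\psi_l\|_*^2\le C/R^2$ for large $l$. Select a suitable $a$, normalise, and translate using covariance. We may thus assume that the $\psi_l$ are supported in one ball, with
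\[
 \|\psi_l\|=1,\qquad\|q_l\psi_l\|_*\le C/R .
\]

The connection $A$ does not occur in the part of the form integrated against $\mu_j^\theta-\mu_j$. This gives the G\aa rding inequality
\[
 \operatorname{Re}q_l(\sigma\psi,\psi)\ge c\|\psi\|^2-C\mathcal N_l(\psi).
\]
For large $R$ we conclude that $\mathcal N_l(\psi_l)\ge c$. The limit $\psi$ from Lemma \ref{lem:compact} therefore satisfies $\|\psi\|^2\geq\mathcal N(\psi)\ge c$.

After passing to a further subsequence, the coefficients converge locally with all derivatives to those of a member of the family at some point of $\Omega$. Let $q$ be its form for $(m,0)$, and fix $\varphi\in C_c^\infty$. The part of $q_l(\varphi,\psi_l)$ that involves $\theta_l$ tends to zero by the Cauchy--Schwarz inequality. In the other derivative terms we can integrate by parts, because $\mu_j^l$ is Lebesgue measure in the variable $x_j$. Lemma \ref{lem:compact} now gives $q_l(\varphi,\psi_l)\to q(\varphi,\psi)$. The seminorms of $\varphi$ converge as well, so $\|q\psi\|_*\le C/R$. By compactness the forms for $(m,0)$ are gapped with a common constant. This is a contradiction for large $R$.
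\end{proof}

\section{Flattening a Schr\"odinger operator}\label{app:sgn}

\begin{proof}[Proof of Lemma \ref{lem:sgn}]
The heat kernel of $Q^2$ is Gaussian, so $e^{-tQ^2}$ and $\nabla_j^0e^{-tQ^2}$ lie in $\calA$. Integration in $t$ shows that $Q^{-s}\in\calA$ for $s>0$ and that $\nabla^0_jQ^{-s}\in\calA$ for $s>1$. Kernels are preserved by composition with $\nabla^0_j$ and with covariant functions. Hence $\nabla_j^0Q^{-1}$ and the covariant functions are multipliers of $\calA$.

Put $H_0=\sigma Q^2$. The difference $H-H_0$ has first order, so $F(H+k)\in\sigma+\calA$. The statement about invertibility follows from elliptic regularity. Every kernel $k$ equals $Q^{-1}(QkQ)Q^{-1}$, and $QkQ=Q^{-1}(Q^2kQ^2)Q^{-1}\in\calA$ is a limit of kernels. Averaging over the symmetries and the adjoint gives the density statement.

Now let $H\in\calS$ and $0\le s\le1$. For real $t$ put
\[
 \mathcal R_t=(H-it)^{-1}-(H_0-it)^{-1}=-(H_0-it)^{-1}(H-H_0)(H-it)^{-1}.
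\]
Since $(H-it)^{-1}=Q^{-1}(F(H)-itQ^{-2})^{-1}Q^{-1}$, we have $Q^s\mathcal R_t\in\calA$, continuously in all parameters. The operators $H$ and $Q^2$ have the same domain, so interpolation gives $\|Q(H-it)^{-1}\|\le C(1+|t|)^{-1/2}$. Thus $\|Q^s\mathcal R_t\|\le C(1+|t|)^{(s-3)/2}$, locally uniformly in $H$. The integrals in
\begin{align*}
 \sgn H-\sigma&=\frac1\pi\int_0^\infty(\mathcal R_t+\mathcal R_{-t})\,dt,\\
 Q^s|H|^{-s/2}-1&=\frac{\sin(\pi s/4)}{\pi i}\int_0^\infty t^{-s/2}Q^s(\mathcal R_t-\mathcal R_{-t})\,dt
\end{align*}
therefore converge in $\calA$ and are continuous in $H$ and $s$. The element $Q^s|H|^{-s/2}$ is invertible by interpolation, and it commutes with the symmetries. If $Y_s$ denotes its inverse, then $Y_s^*(\sgn H)Y_s$ is a homotopy in $\calF$ from $\sgn H$ to $F(H)$.
\end{proof}

\end{document}
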